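\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\optf}{\mathrm{OPT}_{\mathrm{frac}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\diam}{\mathrm{diam}}

\title{Approximating the Optimal Online Policy for Markov $k$-Server}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the Markov $k$-server problem, a known Markov chain generates $T$ requests in an $n$-point metric space, and $k$ servers must serve them online with small expected movement. The optimal online policy $(\opt)$ solves a dynamic program whose size is exponential in $k$. On the uniform metric, where the problem is Markov paging, efficient constant-factor approximations have been known since 1992. On other metrics, to our knowledge, the only guarantees that avoid this exponential cost come from worst-case competitive analysis.

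We give a $(1+\eps)$-approximation to $\opt$ on the line and the circle that runs in quasi-polynomial time. We obtain the same guarantee for the fractional problem on every metric of quasi-polynomial aspect ratio. For integral servers this yields ratio $O(1)$ on ultrametrics and weighted stars, and $O(\min\{\log n,\ \log k\,(\log\log nT)^2\})$ on every metric. All of these results allow arbitrarily correlated requests, provided one can sample the future given the past. The main step shows that the mere existence of a polylogarithmically competitive worst-case algorithm makes the stochastic problem well conditioned.
\end{abstract}

\section{Introduction}

The $k$-server problem \cite{MMS90} is the metric generalization of paging. There are $k$ servers in a space of $n$ points, and requests to points arrive one at a time. Each request must be served by placing a server on it before the next request is revealed. The cost is the total distance traveled. Paging is the case in which all distances are equal.

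Against a worst-case request sequence, the problem is now well understood. The deterministic competitive ratio is $k$ \cite{CKZ26}. Randomized algorithms achieve $O(\log^2k\log n)$ \cite{BCLLM18}, and a recent preprint improves this to $O(\log^2 k)$ \cite{OAI26}. The randomized ratio is $\Omega(\log k)$ on every metric with more than $k$ points, and $\Omega(\log^2k)$ on some metrics with $k+1$ points \cite{BCR23}. By the minimax principle, these lower bounds persist when the requests come from a known distribution. To do better, one has to change the benchmark.

Karlin, Phillips and Raghavan \cite{KPR00} did this for paging. They let a known Markov chain generate the requests and compared against $\opt$, the smallest expected cost of any \emph{online} policy. The obstacle is then computational, because the dynamic program for $\opt$ has a state for each cache configuration. They found a polynomial-time constant-factor approximation. Lund, Phillips and Reingold \cite{LPR99} obtained the factor $4$ with their dominating distribution algorithm. Pabbaraju and Vakilian \cite{PV25} improved its analysis to $2$, and Vakilian \cite{Vak26} showed that this analysis is tight.

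The dominating distribution algorithm only compares the times at which pages will next be requested. Such comparisons no longer suffice when different moves have different costs. This leaves a basic question: is the tractability of the online optimum special to paging, or does it extend to the $k$-server problem? Even on the line, we know of no constant-factor approximation that avoids the exponential state space.

Our main result is an approximation scheme for that case. Throughout, $T$ is the number of requests, and running times omit a factor polynomial in the bit length of the input.

\begin{theorem}\label{thm:line}
For every $\eps\in(0,1]$, Markov $k$-server on the line or the circle has a randomized online policy with expected cost at most $(1+\eps)\,\opt$ and running time $2^{\mathrm{poly}(\log(nT),\,1/\eps)}$.
\end{theorem}

The geometry of the line is used only for rounding. The underlying scheme works on every metric for the \emph{fractional} problem, in which servers are divisible and a request needs one unit of server mass. Let $\optf\le\opt$ denote the optimal expected cost of a fractional online policy.

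\begin{theorem}\label{thm:frac}
For every metric of aspect ratio $\Delta$ and every $\eps\in(0,1]$, there is a randomized fractional online policy with expected cost at most $(1+\eps)\,\optf$ and running time $2^{O(\log^9(nT\Delta/\eps)/\eps^2)}$.
\end{theorem}

Thus, in quasi-polynomial time, the only loss on any metric is the loss from rounding. We combine the known rounding methods with a new one for general metrics to obtain the following.

\begin{theorem}\label{thm:general}
Markov $k$-server has randomized online policies with running time $2^{\mathrm{polylog}(nT)}$ and expected cost at most
\begin{enumerate}
\item $O(1)\cdot\opt$ on ultrametrics and on weighted stars (the metrics of weighted paging);
\item $O\big(\min\{\log n,\ \log k\,(\log\log nT)^2\}\big)\cdot\opt$ on every metric.
\end{enumerate}
\end{theorem}

The three theorems have no additive error term, and Theorems~\ref{thm:line} and~\ref{thm:general} place no bound on the aspect ratio. None of them uses the Markov property. They hold for any request process whose future can be sampled given its past, including hidden Markov models.

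The idea behind Theorem~\ref{thm:frac} is as follows. We optimize over online plans that may be infeasible, and we penalize a plan by the cost of repairing it \emph{in hindsight}. This penalty is easy to compute on a sampled request sequence. Gradient descent on the penalized objective can be simulated by nested sampling, but the time is exponential in the number of iterations. That number depends on how much more it costs to repair a plan online than in hindsight. We show that repairing a plan is itself a $k$-server problem, with polynomially many servers. Worst-case competitiveness therefore bounds the gap by a polylogarithm, and polylogarithmically many iterations suffice. The worst-case algorithm appears only in the analysis.

Two natural goals remain open. Our running times are quasi-polynomial, with large exponents, and we do not know how to make them polynomial. We also do not obtain a constant factor for integral servers on general metrics.

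\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{|l|c|c|}\hline
Metric & Previous bound & This work\\\hline
Line, circle & $O(\log^2k)$ \cite{OAI26} & $1+\eps$\\
Any, fractional servers & $O(\log^2k)$ \cite{OAI26} & $1+\eps$\\
Weighted star & $O(\log k)$ \cite{BBN12} & $O(1)$\\
Ultrametric & $O(\log^2k)$ \cite{BCLLM18} & $O(1)$\\
Any & $O(\log^2k)$ \cite{OAI26} & $O(\min\{\log n,\ \log k\,(\log\log nT)^2\})$\\\hline
\end{tabular}
\caption{Ratios against the online optimum for correlated requests. The previous bounds are worst-case competitive ratios. Our policies take quasi-polynomial time.}
\end{table}

\subsection{Other Related Work}

More is known when requests are independent. For i.i.d.\ requests, a policy based on optimal $k$-medians is within a factor $2$ of the online optimum \cite{CL06} and is $O(\log k)$-competitive against the offline optimum \cite{Chr26}. For independent, nonidentical requests, Dehghani et al.\ \cite{DEHLS17} give a polynomial-time $3$-approximation on the line and the circle, and an $O(\log n)$-approximation in general. They compare against policies whose server locations are fixed in advance, which relies on independence. Coester and Tudose \cite{CT26} compute near-optimal policies for Markov metrical task systems in time polynomial in the number of states. For $k$-server that number is $\binom nk$. Kesselheim et al.\ \cite{KMPS26} study correlated inputs, including weighted paging, against the offline optimum.

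Several of our tools come from elsewhere. Evaluating a gradient method along one path of a huge scenario tree by recursive sampling appears in the work of Zhang and Jaillet \cite{ZJ25} and of Cetin, Chen and Goldberg \cite{CCG25}. Penalizing a crude estimate of the residual cost, and then recursing on the residual, follows Sherman's preconditioning framework for transshipment \cite{She17}. Our update rule is an unnormalized form of Prod \cite{CMS07}. The new ingredient that lets these tools work for $k$-server is Lemma~\ref{lem:repair}.

Rounding on the line appears in \cite{DEHLS17}. Balanced rounding on trees is due to Bansal et al.\ \cite{BBMN15}, and Coester and Cosson \cite{CC26} made it efficient. We include short proofs of the versions we need. For general metrics we use the random partitions of \cite{CKR04,FRT04}, with centers that move by local search. Embeddings that change over time were developed in \cite{BCLLM18,Lee18,CH26,OAI26}. In particular, \cite{OAI26} constructs changing partitions that lose a single logarithm, and its methods may be able to remove our $\log\log$ factors.

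\section{Background and Setup}

\subsection{Markov $k$-Server}

Let $(V,d)$ be a metric space on $n$ points with rational distances, and let $2\le k\le n$. A \emph{configuration} is a vector $x\in\mathbb Z_{\ge0}^V$ with sum $k$. A \emph{fractional configuration} may have real entries. For $w\in\mathbb R^V$ with sum zero, let $\|w\|$ be the minimum cost of a flow with net inflow $w$, where a unit of flow from $a$ to $b$ costs $d(a,b)$. This is a norm, and moving from $x$ to $x'$ costs $\|x'-x\|$. The initial configuration $x_0$ is integral.

A \emph{scenario} is a sequence $\sigma=(s_1,\dots,s_T)$ of observations, drawn from a distribution with finite support. The \emph{history} $\sigma_{\le t}$ determines the request $r_t\in V$ by a polynomial-time rule. We have a \emph{sampler} that takes a history of positive probability and returns a scenario drawn conditionally on it. In the Markov model, $s_t$ is the state of the chain and the sampler runs the chain forward. We count a call to the sampler as one step.

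It is convenient to allow a more general request: a \emph{demand} $D_t\in\mathbb Z_{\ge0}^V$ with sum at most $k$. An ordinary request is the unit vector $D_t=\one_{r_t}$. An online policy sees $\sigma_{\le t}$, chooses a configuration $x_t\ge D_t$, and pays $\sum_t\|x_t-x_{t-1}\|$ in total. We write $\opt$ and $\optf$ for the minimum expected costs of integral and fractional online policies. Both are attained by deterministic policies.

An instance is \emph{normalized} if all nonzero distances lie in $[1,\Delta]$ for an integer $\Delta$, and $x_0\not\ge D_1$ in every scenario. Every policy then pays at least $1$ in every scenario. Scaling gives the first property. To get the second, stay at $x_0$ until the first unmet demand, and then solve the instance that starts at that step, conditioned on the history. By the triangle inequality, the expected optimum of this instance is at most the original optimum, both fractionally and integrally. We therefore assume in Sections~\ref{sec:repair}--\ref{sec:rounding} that the instance is normalized.

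\subsection{Two Results from Worst-Case Analysis}

\begin{theorem}[\cite{BCLLM18}]\label{thm:bcllm}
For every metric on $N$ points, every $2\le K<N$, and every initial placement of $K$ servers, there is a randomized online algorithm whose expected cost on every fixed request sequence is at most $c\cdot\mathrm{OFF}+b$. Here $\mathrm{OFF}$ is the offline optimum, $c=O(\log^2K\log N)$ with an absolute implied constant, and $b$ does not depend on the sequence.
\end{theorem}

\begin{theorem}[\cite{FRT04}]\label{thm:frt}
Given an $n$-point metric $d$, one can sample in polynomial time an ultrametric $d'\ge d$ such that $\E\,d'(a,b)\le O(\log n)\,d(a,b)$ for all $a,b$.
\end{theorem}

\section{Repairing a Plan Online and in Hindsight}\label{sec:repair}

A \emph{plan} is a sequence $u=(u_1,\dots,u_T)$ of zero-sum vectors in $\mathbb R^V$. Its positions and its cost are
\[
x_t(u)=x_0+u_1+\dots+u_t,\qquad |u|=\sum_t\|u_t\|.
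\]
The positions may have negative entries. The plan is \emph{feasible} for $\sigma$ if $x_t(u)\ge D_t$ for all $t$, and it is \emph{bounded} if $\|u_t\|\le2k\Delta$ for all $t$. Every step of a feasible plan has norm at most $k\Delta$.

An \emph{online plan} assigns a plan $u(\sigma)$ to each scenario, deterministically, so that $u_t$ depends only on $\sigma_{\le t}$. It is feasible or bounded if it is so in every scenario. We measure infeasibility in two ways:
\begin{align*}
R(u,\sigma)&=\min\{|u-v| : v\text{ is a plan feasible for }\sigma\},\\
\Gamma(u)&=\min\{\E|u-v| : v\text{ is a feasible online plan}\}.
\end{align*}
The first is the cost of repair in hindsight, and is a linear program of polynomial size. The second is the cost of online repair. In particular, $\Gamma(0)=\optf$. For an online plan, write $\E R(u)$ for $\E_\sigma R(u(\sigma),\sigma)$. Clearly $\E R(u)\le\Gamma(u)$. The reverse inequality holds up to a polylogarithmic factor.

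\begin{lemma}\label{lem:repair}
For every $\delta\in(0,1]$ there is a positive integer $\alpha=O(\log^3(nT\Delta/\delta))$ such that every bounded online plan $u$ satisfies
\[
\Gamma(u)\le\alpha\,\E R(u)+\delta.
\]
\end{lemma}

\begin{proof}
A repair $v$ is described by its offsets $z_t=x_t(v)-x_t(u)$. These have sum zero, must satisfy $z_t\ge D_t-x_t(u)$, and cost $\sum_t\|z_t-z_{t-1}\|$. For every feasible $v$ we have $|z_t(a)|\le\|z_t\|\le B$, where $B=3k\Delta T$. Adding $B$ to every coordinate therefore turns an offset into a nonnegative distribution of mass.

\medskip\noindent\emph{Step 1: a problem about tokens.}
Let $M=\lceil4nT\Delta/\delta\rceil$ and $K=nBM$. There are $K$ tokens. Their \emph{home} placement $y_0$ has $BM$ tokens at every point. At time $t\le T$ we require at least
\[
Y_t(a)=\max\big\{0,\ \lfloor M(B+D_t(a)-x_t(u)(a))\rfloor\big\}
\]
tokens at each point $a$. At time $T+1$ we require $Y_{T+1}=y_0$. For $t\le T$, the vector $Y_t$ depends only on $\sigma_{\le t}$.

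Let $z^*$ be the offsets of an optimal repair in hindsight. The vectors $M(B+z^*_t)$, followed by $y_0$, meet all requirements at cost at most $2M\,R(u,\sigma)$. Meeting the requirements is a minimum-cost flow problem in the time-expanded network, with integer supplies and lower bounds. Hence some integral trajectory $y^*$ also costs at most $2M\,R(u,\sigma)$.

\medskip\noindent\emph{Step 2: encoding it as a $K$-server instance.}
Fix $\gamma\in(0,1]$. On $V\times[K]$, let distinct copies of one point be at distance $\gamma$, and let copies of distinct points $a,a'$ be at distance $d(a,a')$. Represent a token placement $y$ by the set $\{(a,i):i\le y(a)\}$, and start $K$ servers on the set representing $y_0$. Encode $Y_t$ by a \emph{block} of $\lceil2K\Delta/\gamma\rceil$ passes, each of which requests every point of the set representing $Y_t$. An \emph{episode} consists of the $T+1$ blocks of one scenario. By following $y^*$, an offline solution serves an episode and returns home at cost at most $2M\,R(u,\sigma)+(T+1)K\gamma$.

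Let $\mathcal A$ be the algorithm of Theorem~\ref{thm:bcllm} for this space. Its ratio $c=O(\log^3(nK))$ does not depend on $\gamma$. Run it on $L$ independent episodes in succession.

\medskip\noindent\emph{Step 3: extracting an online token trajectory.}
Call a block \emph{good} if, at some moment during it, $\mathcal A$ covers all points requested in the block. In a good block, let $y_t$ count the servers above each point of $V$ at the first such moment. Then $y_t\ge Y_t$. In any other block, let $y_t$ be an arbitrary placement of $K$ tokens with $y_t\ge Y_t$. Compared with using the placement of $\mathcal A$ at the end of that block, this adds at most $2K\Delta$ to the token movement. On the other hand, $\mathcal A$ moves in every pass of such a block, so it pays at least $2K\Delta$ there. The token trajectory thus costs at most twice as much as $\mathcal A$, and it starts every episode at $y_0$.

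By averaging, there is an index in $\{1,\dots,L\}$ whose episode has expected token cost at most
\[
4cM\,\E R(u)+2c(T+1)K\gamma+2b/L.
\]
Choose $\gamma$ small, and then $L$ large, so that the last two terms total at most $M\delta/2$. The earlier episodes and the coins of $\mathcal A$ are independent of this episode's scenario. Fix them so that the bound still holds. Now $y_t$ is a function of $\sigma_{\le t}$.

\medskip\noindent\emph{Step 4: returning to plans.}
Put $z_t=y_t/M-B$. The vector $x_t(u)+z_t$ has sum $k$, and it falls short of $D_t$ by at most $1/M$ in each coordinate. Since $D_t$ has sum at most $k$, we can fill these deficits from the other coordinates. This gives a fractional configuration $x_t(u)+z_t+e_t\ge D_t$ with $\|e_t\|\le n\Delta/M$. These configurations are the positions of a feasible online plan $v$, and
\[
\E|u-v|\le\E\sum_{t\le T}\|z_t-z_{t-1}\|+\frac{2Tn\Delta}{M}\le4c\,\E R(u)+\delta.
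\]
Take $\alpha=\lceil4c\rceil$.
\end{proof}

\section{The Fractional Approximation Scheme}\label{sec:scheme}

We first describe the algorithm as if it stored a vector for every history. Section~\ref{sec:evaluate} shows how to evaluate it without doing so. Set
\[
J=\lceil\log_2(2T/\eps)\rceil,\qquad \delta=\frac{\eps}{5(J+T)},
\]
and let $\alpha$ be given by Lemma~\ref{lem:repair}. We may assume that $1/\eps$ is an integer. The algorithm starts from the zero plan and improves it in $J$ rounds.

\subsection{One Round}

Fix a bounded online plan $u$. For each time $t$ and ordered pair $(a,b)$ of distinct points, the variable $p_{t,ab}$ is the additional amount we spend at time $t$ on moving mass from $a$ to $b$. Define
\[
w_t(p)=\sum_{a\ne b}p_{t,ab}\,\frac{\one_b-\one_a}{d(a,b)},\qquad
f(p,\sigma)=\sum_{t,\,a\ne b}p_{t,ab}+4\alpha\,R\big(u(\sigma)+w(p),\sigma\big).
\]
The function $f(\cdot,\sigma)$ is convex. Since $R$ is $1$-Lipschitz for $|\cdot|$ and $|w(p)|\le\|p\|_1$, every entry of every subgradient has absolute value at most $G=1+4\alpha$.

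The plan appears only on the right-hand side of the linear program for $R$. By duality, $f(\cdot,\sigma)$ is a maximum of finitely many affine functions whose slopes have bit length polynomial in $T$ and the input size. A maximizing one can be found in polynomial time. We fix a deterministic rule for doing so and call its slope \emph{the} subgradient. Let
\[
p_0=\frac{\delta}{Tn^2},\qquad \eta=\frac{\eps}{2G^2},\qquad
I=\Big\lceil\frac{2\ln(3k\Delta/p_0)}{\eps\eta}\Big\rceil.
\]

\begin{center}
\fbox{\begin{minipage}{0.93\textwidth}
\textbf{One round, starting from $u$.} Each iterate assigns a vector $p^i_t(h)$ to every history $h$ of length $t$. Write $p^i(\sigma)=(p^i_t(\sigma_{\le t}))_{t\le T}$, and let $g^i(\sigma)$ be the subgradient of $f(\cdot,\sigma)$ at $p^i(\sigma)$.
\begin{enumerate}
\item Set every entry of $p^1$ to $p_0$.
\item For $i=1,\dots,I$, every $t$, and every history $h$ of length $t$, draw an independent scenario $\xi_i(h)$ conditioned on $h$, and set
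\[
p^{i+1}_{t,ab}(h)=p^i_{t,ab}(h)\,\big(1-\eta\,g^i_{t,ab}(\xi_i(h))\big).
\]
\item Let $\bar p=\frac1I\sum_{i\le I}p^i$. Obtain $u^+$ from $u+w(\bar p)$ by replacing every step of norm greater than $2k\Delta$ by zero.
\end{enumerate}
\end{minipage}}
\end{center}

All iterates are positive because $\eta G\le1/2$. For every outcome of the samples, $u^+$ is a bounded online plan. Expectations below are over the samples and an independent scenario $\sigma$.

\begin{lemma}\label{lem:descent}
$\E f(\bar p(\sigma),\sigma)\le(1+\eps)\,\Gamma(u)+\delta$.
\end{lemma}

\begin{proof}
We start with one coordinate. Suppose $p^1=p_0$ and $p^{i+1}=p^i(1-\eta g_i)$ with $|g_i|\le G$, and let $0\le q\le3k\Delta$. The update gives $\eta\sum_ig_ip^i=p_0-p^{I+1}$. The inequality $\ln(1-x)\ge-x-x^2$, valid for $|x|\le1/2$, gives $-\eta\sum_ig_i\le\ln(p^{I+1}/p_0)+\eta^2G^2I$. For every $y>0$ we also have $q\ln(y/p_0)-y\le q\ln(3k\Delta/p_0)$. This is clear for $q=0$, and otherwise the left side is maximized at $y=q$. Combining the three facts,
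\begin{equation}\label{eq:regret}
\frac1I\sum_{i\le I}g_i(p^i-q)\le\frac{p_0}{\eta I}+q\Big(\frac{\ln(3k\Delta/p_0)}{\eta I}+\eta G^2\Big)\le p_0+\eps q.
\end{equation}

Now let $v$ attain $\Gamma(u)$. Let $q_{t,ab}(\sigma_{\le t})$ be the amount spent on the pair $(a,b)$ by an optimal flow for $v_t-u_t$. Then $u+w(q)=v$, and every entry of $q$ is at most $\|v_t-u_t\|\le3k\Delta$. Since $v$ is feasible, $\E f(q,\sigma)=\E\|q\|_1=\Gamma(u)$.

Condition on the samples from the iterations before $i$. Then $p^i_t-q_t$ is a function of $\sigma_{\le t}$. Given $\sigma_{\le t}$, the scenarios $\sigma$ and $\xi_i(\sigma_{\le t})$ have the same law. Together with convexity, this gives
\[
\E\big[f(p^i,\sigma)-f(q,\sigma)\big]
\le\sum_t\E\big\langle g^i_t(\sigma),\,p^i_t-q_t\big\rangle
=\sum_t\E\big\langle g^i_t(\xi_i(\sigma_{\le t})),\,p^i_t-q_t\big\rangle.
\]
Average over $i$ and apply \eqref{eq:regret} to each of the at most $Tn^2$ coordinates along $\sigma$. The resulting bound is $Tn^2p_0+\eps\,\E\|q\|_1=\delta+\eps\,\Gamma(u)$. Convexity of $f$ completes the proof.
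\end{proof}

\begin{corollary}\label{cor:round}
One round satisfies
\begin{align}
\E\,\Gamma(u^+)&\le\tfrac12\Gamma(u)+\tfrac54\delta,\label{eq:halve}\\
\E|u^+|+(1+\eps)\,\E\,\Gamma(u^+)&\le\E|u|+(1+\eps)\,\Gamma(u)+5\delta.\label{eq:budget}
\end{align}
\end{corollary}

\begin{proof}
A step of norm greater than $2k\Delta$ is farther from every feasible step than the zero vector is. Hence $R(u^+,\sigma)\le R(u+w(\bar p),\sigma)$. Also $|u^+|\le|u|+\|\bar p\|_1$. Apply Lemma~\ref{lem:repair} to $u^+$ for each outcome of the samples, and then apply Lemma~\ref{lem:descent}:
\[
\E\|\bar p\|_1+4\,\E\,\Gamma(u^+)\le\E f(\bar p,\sigma)+4\delta\le(1+\eps)\,\Gamma(u)+5\delta.
\]
Both inequalities follow because $1+\eps\le2$.
\end{proof}

\subsection{The Policy and Its Running Time}\label{sec:evaluate}

\begin{proof}[Proof of Theorem~\ref{thm:frac}]
Let $u$ be the plan after $J$ rounds, each using fresh samples. Iterating \eqref{eq:halve} and \eqref{eq:budget} from the zero plan gives
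\[
\E\,\Gamma(u)\le2^{-J}\optf+\tfrac52\delta,\qquad \E|u|\le(1+\eps)\,\optf+5J\delta.
\]
At time $t$, the policy moves to a fractional configuration that meets $D_t$ and is nearest to $x_t(u)$. This configuration is within $R(u,\sigma)$ of $x_t(u)$, since every feasible plan $v$ has $\|x_t(v)-x_t(u)\|\le|u-v|$. The policy therefore pays at most $|u|+2T\,R(u,\sigma)$. Using $\E R(u)\le\Gamma(u)$ and $\optf\ge1$, its expected cost is at most
\[
(1+\eps+2T\,2^{-J})\,\optf+5(J+T)\delta\le(1+3\eps)\,\optf.
\]
Rescaling $\eps$ gives the stated ratio.

It remains to evaluate $u$. Number the iterations of all rounds consecutively from $1$ to $IJ$. The \emph{state at level $i$} along a scenario $\sigma$ consists of the current plan, the current iterate and the running sum of iterates after $i$ iterations, all restricted to the prefixes of $\sigma$. It is determined by the states at level $i-1$ along $T+1$ scenarios, namely $\sigma$ and $\xi_i(\sigma_{\le1}),\dots,\xi_i(\sigma_{\le T})$. Computing it from them takes $O(T)$ linear programs. Recursion therefore evaluates $u(\sigma)$ with $O((T+1)^{IJ})$ calls.

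We draw each sample $\xi_i(h)$ when it is first needed and store it for the rest of the execution. This has the same distribution as drawing all samples in advance. At time $t$, we complete the observed history to any scenario of positive probability, evaluate $u$ on it, and read off $u_1,\dots,u_t$. These do not depend on the completion.

Each iterate is a product of at most $I+1$ factors of polynomial bit length, so all numbers have bit length polynomial in $IJ$, $T$ and the input size. With $\Lambda=\log(nT\Delta/\eps)$, we have $G=O(\Lambda^3)$, $I=O(\Lambda^7/\eps^2)$ and $J=O(\Lambda)$. The total time is $2^{O(\Lambda^9/\eps^2)}$.
\end{proof}

\section{From Fractional to Integral Servers}\label{sec:rounding}

We now round the configurations $x_t$ of a fractional policy online. By conditioning on its samples, we may treat that policy as deterministic. A rounding has \emph{loss} $\beta$ if it multiplies the expected cost by at most $\beta$. Each rounding below takes time polynomial in $n$, $T$ and $\Delta$, apart from polynomially many calls to the fractional policy.

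\subsection{Warm-up: The Line and the Circle}

\begin{lemma}\label{lem:line}
The line and the circle admit a rounding with loss $1$.
\end{lemma}

\begin{proof}
View the metric as a weighted path or cycle in which edge $i$ joins points $i$ and $i+1$. Route each fractional step optimally along the edges. Let $F_t(i)$ be the net flow through edge $i$ up to time $t$, taken to be zero for a missing edge. Then $x_t(i)=x_0(i)+F_t(i-1)-F_t(i)$. Draw one uniform $\theta\in[0,1)$ and place
\[
x_0(i)+\lfloor F_t(i-1)+\theta\rfloor-\lfloor F_t(i)+\theta\rfloor
\]
servers at point $i$. This integer exceeds $x_t(i)-1$, so it is at least $D_t(i)$. These integers sum to $k$. Finally, $\E\big|\lfloor F+\theta\rfloor-\lfloor F'+\theta\rfloor\big|=|F-F'|$, so the expected traffic on each edge equals the fractional traffic.
\end{proof}

\subsection{Ultrametrics}\label{sec:trees}

Let $M=2nT\Delta$. Round the entries of $Mx_t$ up or down, preserving their sum, and view the result as a placement of $N=kM$ tokens. At least $MD_t(a)$ tokens lie at each point $a$. If the fractional policy pays $C\ge1$, the tokens travel at most $MC+2Tn\Delta\le2MC$. We move them one at a time.

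Color the tokens with $M$ colors, so that each color initially forms the configuration $x_0$. The integral policy picks one color uniformly at random and keeps its servers on the tokens of that color. We may exchange the colors of two tokens, which moves one server of each color.

To decide on exchanges, we place the tokens at the leaves of a \emph{dyadic tree}. In such a tree all leaves have height $0$, and the edge above a node of height $j$ has length $2^j$. Let $S_i(v)$ be the number of tokens of color $i$ below node $v$. The coloring is \emph{balanced} if $|S_i(v)-S_{i'}(v)|\le1$ for all $v,i,i'$. In a balanced coloring, a leaf with at least $MD_t(a)$ tokens has at least $D_t(a)$ tokens of every color.

\begin{lemma}[following \cite{BBMN15}]\label{lem:balance}
Suppose the coloring is balanced and one token moves a tree distance $g$. Then balance can be restored by color exchanges between pairs of tokens whose tree distances sum to at most $4g$.
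\end{lemma}

\begin{proof}
Let $\psi(v)=\min_{z\in\mathbb Z}\sum_i\mathrm{dist}(S_i(v),[z,z+1])$, which vanishes exactly when $v$ is balanced. Let $\Psi=\sum_v2^{\mathrm{height}(v)}\psi(v)$. The move raises $\Psi$ from $0$ to at most $g$.

While $\Psi>0$, take a highest unbalanced node $v$, of height $j$, and let colors $i$ and $i'$ have the largest and smallest counts at $v$. The root is always balanced, so $v$ has a balanced parent. Some sibling $v'$ therefore has $S_{i'}(v')>S_i(v')$. Descend from $v$ through nodes with $S_i>S_{i'}$ to a token of color $i$. Descend from $v'$ through nodes with $S_{i'}>S_i$ to a token of color $i'$. Exchange the colors of these two tokens, whose tree distance is less than $4\cdot2^j$.

At each affected node, one unit passes from a larger count to a smaller one. By convexity, this does not increase $\psi$. At $v$, an optimal $z$ can be chosen with $S_{i'}(v)\le z\le S_i(v)-1$. At least one of these two counts lies outside $[z,z+1]$, so $\psi(v)$ drops by at least $1$. Thus $\Psi$ drops by at least $2^j$.
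\end{proof}

\begin{corollary}\label{cor:tree}
Ultrametrics admit a rounding with loss $O(1)$, and all metrics admit a rounding with loss $O(\log n)$.
\end{corollary}

\begin{proof}
For an ultrametric, let the nodes of height $j$ be the classes of the relation $d(a,b)<2^j$. Tree distances then lie between $d$ and $4d$. By Lemma~\ref{lem:balance}, all colors together travel at most $9$ times the tree distance traveled by the tokens. A random color thus pays at most $9\cdot4\cdot2C$ in expectation. For a general metric, build the tree from the ultrametric of Theorem~\ref{thm:frt}, sampled independently of the tokens.
\end{proof}

\subsection{General Metrics: Letting the Tree Follow the Tokens}

A fixed tree must represent all $n$ points, although the tokens have total mass only $k$. We reduce the loss by letting the clusters move.

\begin{lemma}\label{lem:flags}
Every metric admits a rounding with loss $O(\log k\,(\log\log nT\Delta)^2)$.
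\end{lemma}

We keep the tokens and colors of Section~\ref{sec:trees}. Let $H(i)$ be the $i$th harmonic number, with $H(0)=0$. Put $Q=M^3$ and $j^*=\lceil\log_2\Delta\rceil$. Let $\ell\ge3$ be the least integer with $2^\ell\ge(j^*+1)H(Q)$. Then $\ell=O(\log\log nT\Delta)$.

\paragraph{Lazy tokens.}
Treat the token positions of Section~\ref{sec:trees} as targets, and move tokens only when needed. While some point $b$ has fewer than $MD_t(b)$ tokens, bring in just enough tokens whose target is $b$, nearest first. Call these moves a \emph{batch}. Each token moves at most once per time step, so the process ends. By the triangle inequality, the total distance is still at most $2MC$.

Define $\kappa(c)=1+\ln(N/c)$ for $c\ge1$, and $\kappa(0)=1+H(Q)$. For a move, let $g$ be its length and $c$ the number of tokens already at its destination. Within a batch, $g$ is nondecreasing, $\kappa(c)$ is nonincreasing, and $c$ runs through consecutive integers ending at $MD_t(b)-1\ge M-1$. The average of $\kappa(c)$ over the batch is therefore at most its average over $\{0,\dots,M-1\}$, which is $O(\log k)$. Chebyshev's sum inequality gives
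\begin{equation}\label{eq:lazy}
\sum_{\text{moves}}g\,\kappa(c)\le O(\log k)\sum_{\text{moves}}g\le O(\log k)\,MC.
\end{equation}

\paragraph{Labels.}
For each scale $s=2^j$ with $0\le j\le j^*$, we keep $Q$ \emph{flags} at points of $V$, initially placed arbitrarily. Each scale has a uniformly random priority order on its flags and an independent random radius $\rho$, both drawn once. To draw $\rho$, choose $i\in\{1,\dots,\ell\}$ with probability $\pi_i=2^i/(2^{\ell+1}-2)$, and then choose $\rho$ uniformly from $[is,(i+1)s)$. The \emph{label} of a token at this scale is the flag of highest priority within distance $\rho$. If there is no such flag, the label is the token's own point.

The leaf of a token is the string of its labels, from the largest scale to the smallest, followed by its point. The prefixes of all such strings form a fixed dyadic tree, in which tokens at the same point share a leaf. Changing a label at scale $s$ moves a token a tree distance of at most $8s$. Changing only its point moves it a tree distance of $2$.

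Tokens with a common label at scale $s$ are within $2(\ell+1)s$ of each other. Hence the distance between two tokens is at most $\ell+1$ times their tree distance. When a flag moves, we update the tokens that lose it before those that acquire it, so this bound also holds between updates. We apply Lemma~\ref{lem:balance} after every update. If $X_s$ is the number of label changes at scale $s$, all colors together pay
\begin{equation}\label{eq:colors}
O(\ell)\Big(MC+\sum_ssX_s\Big).
\end{equation}

\paragraph{Moving the flags.}
Fix a scale. Let $\nu(a,r)$ count the flags within distance $r$ of $a$, and identify a token $p$ with its point. Define
\[
\Phi=\sum_p\E_\rho\big[H(Q)-H(\nu(p,\rho))\big]\in[0,NH(Q)].
\]
Moving one flag from $a$ to $b$ has
\[
\mathrm{gain}=\sum_p\E_\rho\frac{\one[d(p,b)\le\rho<d(p,a)]}{\nu(p,\rho)+1},\qquad
\mathrm{loss}=\sum_p\E_\rho\frac{\one[d(p,a)\le\rho<d(p,b)]}{\nu(p,\rho)},
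\]
where $0/0=0$. Before each token move, we perform flag moves with $\mathrm{gain}\ge2\,\mathrm{loss}+Q^{-2}$ until none remains. This rule never looks at the realized radius or priorities. A flag move therefore causes $\mathrm{gain}+\mathrm{loss}$ label changes in expectation. It lowers $\Phi$ by $\mathrm{gain}-\mathrm{loss}$, which is at least one third of that number. The decrease is also at least $Q^{-2}$, so the search takes polynomial time.

Flag moves are thus paid for by $\Phi$. It remains to bound the effect of token moves.

\begin{claim}\label{claim:move}
Suppose a token moves from $a$ to $b$, where $g=d(a,b)$ and $b$ already holds $c$ tokens. At scale $s$, let $\lambda_s$ be the larger of the increase in $\Phi$ and the probability that the token's label changes. Then $\sum_ss\lambda_s\le O(\log\ell)\,g\,\kappa(c)$.
\end{claim}

\begin{proof}
When the token moves, every flag move satisfies $\mathrm{gain}<2\,\mathrm{loss}+Q^{-2}$. If we sum this inequality over distinct flags, each token contributes at most $1$ to the total loss. Summing over the moves of all $Q$ flags to a point $v$ that holds $c_v\ge1$ tokens gives
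\begin{equation}\label{eq:global}
\E_\rho\frac{Q+1}{\nu(v,\rho)+1}\le1+\frac{2N+1/Q}{c_v}\le\frac{4N}{c_v}.
\end{equation}
We will also use $H(y)-H(x)\le2\ln\frac{y+1}{x+1}$ for integers $y\ge x\ge0$.

\medskip\noindent\underline{Case 1: $s<g$.}
The increase in $\Phi$ is at most $\E_\rho[H(Q)-H(\nu(b,\rho))]$. This is at most $H(Q)$. If $c\ge1$, it is also at most $2\ln(4N/c)$, by \eqref{eq:global} and Jensen's inequality. So $\lambda_s=O(\kappa(c))$, and these scales contribute $O(g\,\kappa(c))$ in total.

\medskip\noindent\underline{Case 2: $s\ge g$.}
Write $\nu(r)=\nu(a,r)$ and $\nu^*=\nu((\ell+2)s)$. The function $\chi(r)=H(\nu^*)-H(\nu(r))$ is nonnegative and nonincreasing on $[0,(\ell+2)s]$. The balls of radius $\rho$ around $a$ and $b$ both contain the ball of radius $\rho-g$ around $a$. Both are contained in the ball of radius $\rho+g$ around $a$. The label is unchanged if the best flag in this outer ball lies in the inner one. Hence
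\[
\lambda_s\le\E_\rho[\chi(\rho-g)-\chi(\rho+g)]+\Pr[\nu(\rho)=0].
\]
The last term is at most $4N/Q$ by \eqref{eq:global}. The integral of $\chi(r-g)-\chi(r+g)$ over $[is,(i+1)s)$ is at most $2g\,\chi((i-1)s)$. Separating the terms $i\le3$ and using $\pi_{i+3}=8\pi_i$, we get
\begin{equation}\label{eq:gradient}
s\lambda_s\le2g\Big(\frac{14H(Q)}{2^\ell}+8\sum_{i=1}^\ell\pi_i\,\chi((i+2)s)\Big)+\frac{4sN}{Q}.
\end{equation}

Let $m_s$ and $m'_s$ count the tokens within distances $s$ and $(2\ell+3)s$ of $a$. Consider moving each of the $\nu^*$ flags within distance $(\ell+2)s$ of $a$ to $a$. Tokens within distance $s$ lose nothing, since $\rho\ge s$. Tokens beyond distance $(2\ell+3)s$ are out of range of these flags. The total loss is thus at most $m'_s-m_s$. If $p$ is within distance $s$ of $a$ and $\rho<(i+1)s$, then every flag in range of $p$ is within distance $(i+2)s$ of $a$. The total gain is thus at least
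\[
m_s\sum_i\pi_i\,\frac{\nu^*-\nu((i+2)s)}{\nu((i+2)s)+1}.
\]
Comparing the two totals,
\[
\sum_i\pi_i\,\frac{\nu^*+1}{\nu((i+2)s)+1}\le1+\frac{2(m'_s-m_s)+1/Q}{m_s}\le\Big(\frac{m'_s}{m_s}\Big)^2\Big(1+\frac1Q\Big).
\]
By Jensen's inequality, the sum in \eqref{eq:gradient} is at most $4\ln(m'_s/m_s)+2/Q$.

Now sum over $s\ge g$. Each $m_s$ counts the moving token and the tokens at $b$, so $m_s\ge c+1$. The logarithms telescope to at most $\lceil\log_2(2\ell+3)\rceil\ln(N/(c+1))$. By the choice of $\ell$ and $Q$, all remaining terms of \eqref{eq:gradient} total $O(g)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:flags}]
At each scale, $\E X_s\le3NH(Q)+4\sum_{\text{moves}}\lambda_s$. Substitute this in \eqref{eq:colors}, apply Claim~\ref{claim:move} and \eqref{eq:lazy}, and divide by $M$. The expected cost of a random color is at most
\[
O(\ell\log\ell\log k)\,C+O(\ell k\Delta H(Q)).
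\]
The second term is $O(M^2)$. It comes from the initial potential, so it is paid only once, however long the procedure runs.

To remove it, draw $W$ uniformly from $\{0,\dots,M^2-1\}$. Before the real scenario begins, simulate the procedure on $W$ independently sampled scenarios, each followed by the demand $x_0$. The return at most doubles the fractional cost, and afterwards every color forms the configuration $x_0$. The real run is then distributed as a uniformly chosen run in a single execution on $M^2$ scenarios. Its expected share of the second term is $O(1)$, which is absorbed because $C\ge1$.
\end{proof}

\section{Removing the Dependence on the Aspect Ratio}

Theorem~\ref{thm:frac} and the roundings of Section~\ref{sec:rounding} give the ratios of Theorems~\ref{thm:line} and~\ref{thm:general}, with $nT\Delta$ in place of $nT$. We now reduce to instances with small $\Delta$. One global rescaling is not enough, because rare and very expensive scenarios may account for much of $\opt$. We choose the scale online.

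View the metric as the shortest-path metric of a path, a cycle, or a complete graph whose edge lengths are the distances. To \emph{clip} it to an interval, replace every edge length by the nearest value in that interval. Clipping preserves each of the classes of lines, circles, ultrametrics and general metrics.

\begin{lemma}\label{lem:aspect}
Let $m\ge1$ be an integer. Suppose we have a $c$-approximate policy for demand instances in one of these classes with $n$ points, horizon at most $T$, and $\log\Delta=O(m^2+m\log(nT))$. Then, with polynomial overhead, we obtain a $c(1+O(1/m))$-approximate policy for ordinary requests on every $n$-point metric of that class.
\end{lemma}

\begin{proof}
Let $\phi_t$ be the largest distance from any of the first $t$ requests to its nearest initial server. Every policy pays at least $\phi_T$. Put $L=2^{m+2}T$.

\medskip\noindent\emph{Capping a policy.}
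Suppose every demand is either $x_0$ or a request within distance $\theta$ of an initial server. Serving each request by a round trip from $x_0$ costs at most $2T\theta$ in total. To \emph{cap} a policy at $\theta$, draw a budget $B$ uniformly from $\{2^iT\theta:1\le i\le m\}$. Follow the policy until its cost is about to exceed $B$. Then return to $x_0$ and use round trips. The capped policy always pays at most $3B<L\theta$. If the original policy pays $C$, the capped one pays at most $C+2B\cdot\one[B<C]$, whose expectation is at most $(1+4/m)C$.

\medskip\noindent\emph{Epochs.}
Draw $U$ uniformly from $\{0,\dots,m-1\}$, and let $\theta_j=(mL)^{mj+U}$ for $j\in\mathbb Z$. Epoch $j$ consists of the times with $\theta_{j-1}<\phi_t\le\theta_j$. No movement is needed while $\phi_t=0$. When epoch $j$ begins, define an instance $\mathcal I_j$ by conditioning on the history so far. It starts from $x_0$, has the real requests during the epoch, and has demand $x_0$ at all later times up to $T$. Sums over $j$ below range over nonempty epochs. We claim that
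\begin{equation}\label{eq:epochs}
\E\sum_j\opt(\mathcal I_j)\le(1+17/m)\,\opt.
\end{equation}

To serve $\mathcal I_j$, copy the configurations of the globally optimal policy during the epoch, return to $x_0$ afterwards, and cap the result at $\theta_j$. Fix a scenario. Let $C\ge\phi_T$ be the cost of the optimal policy on it, and let $e$ be the last epoch. Before capping, the copy pays at most $C$ in epoch $e$ and at most $2C$ in any other epoch. After capping, the expected costs are bounded as follows.
\begin{itemize}
\item Epoch $e$ costs at most $(1+4/m)C$.
\item The epochs $j\le e-2$ together cost at most $2L\theta_{e-2}\le2C/m$.
\item If $\phi_T>mL\theta_{e-1}$, epoch $e-1$ costs at most $L\theta_{e-1}\le C/m$. The opposite event has probability $1/m$ over $U$, and then this epoch costs at most $2(1+4/m)C\le10C$.
\end{itemize}
Adding these bounds proves \eqref{eq:epochs}.

\medskip\noindent\emph{Serving an epoch.}
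Let $\mu=\theta_{j-1}/(mTn^2)$, and let $d'$ be the metric clipped to $[\mu,L\theta_j]$. Its aspect ratio is at most $mTn^3L(mL)^m$, as required. Since $d'\le d+n\mu$, clipping raises the optimum of $\mathcal I_j$ by at most $Tkn\mu\le\theta_{j-1}/m$. Over all epochs, these increases total at most $2\phi_T/m$.

Run the $c$-approximate policy on $\mathcal I_j$ with metric $d'$, and cap it at $\theta_j$, measuring its spending in $d'$. Every move made before the cap has $d'$-length less than $L\theta_j$. Such a move uses no shortened edge, so its true length is no larger. The bounds for capping therefore apply to the true cost. When the epoch ends, the demand $x_0$ brings the servers home, and we start the next instance. The total expected cost is at most $c(1+4/m)(1+19/m)\,\opt$.
\end{proof}

\begin{proof}[Proofs of Theorems~\ref{thm:line} and~\ref{thm:general}]
For Theorem~\ref{thm:line}, combine Theorem~\ref{thm:frac}, Lemma~\ref{lem:line} and Lemma~\ref{lem:aspect} with $m=\lceil1/\eps\rceil$, and rescale $\eps$. For Theorem~\ref{thm:general}, take $\eps=m=1$, so that $\Delta=\mathrm{poly}(nT)$. Round with Corollary~\ref{cor:tree} or Lemma~\ref{lem:flags}, whichever has the smaller bound. A weighted star, with distances $w_a+w_b$, is within a factor $2$ of the ultrametric $\max\{w_a,w_b\}$.
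\end{proof}

\section{Unknown Chains and Long Horizons}

So far the policy knows $T$, and its running time grows with $T$. If we accept a small additive error per request, neither is necessary, and the chain can be learned from polynomially many samples. We assume that transitions out of any chosen state can be sampled. This is stronger access than the single training trajectory of \cite{PV25}, but we need no lower bound on the transition probabilities.

\begin{theorem}\label{thm:learn}
Let $c$ be $1+\eps$ on the line or circle, $O(1)$ on ultrametrics, and $O(\log n)$ in general. Suppose requests come from an unknown Markov chain with $q$ observable states, and let $\zeta\in(0,1)$. From $\mathrm{poly}(n,q,1/\zeta)$ sampled transitions, with probability at least $0.99$, we obtain a single policy whose expected cost on $T$ requests is at most
\[
c\cdot\opt+\big(\zeta T+O(ck^2/\zeta)\big)\,\diam(V)\qquad\text{for every }T.
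\]
Its time per request is $\mathrm{poly}(q)\cdot2^{\mathrm{poly}(\log(n/\zeta),\,1/\eps)}$.
\end{theorem}

\begin{proof}
Scale so that $\diam(V)=1$. Let $L=\lceil2(c+1)k/\zeta\rceil$ and $\tau=\zeta/(2(c+1)k)$. By Hoeffding's inequality, polynomially many samples estimate every row of the transition matrix within total variation distance $\tau/L$, with probability at least $0.99$. Split time into blocks of length $L$. At the start of each block, return to $x_0$ and run the policy of Theorem~\ref{thm:line} or~\ref{thm:general} for the estimated chain, started at the observed state. If a transition of estimated probability zero occurs, serve the rest of the block arbitrarily.

The true and estimated laws of a block differ by at most $\tau$ in total variation, and any policy pays at most $Lk$ in a block. Excluding the return, our expected cost in a block is thus at most $c$ times the true optimum for that block, plus $(c+1)\tau Lk$. In expectation, this optimum exceeds what the globally optimal policy pays in the block by at most $k$. The return costs at most $k$. The overhead in a complete block is therefore at most $(c+1)k+\zeta L/2\le\zeta L$. The final incomplete block costs at most $(L+1)k$.
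\end{proof}

\end{document}
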